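\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsubsection}

\newcommand{\KK}{\mathrm{K}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Fl}{\mathbb{F}_\ell}
\newcommand{\Zl}{\mathbb{Z}_\ell}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}{\mathcal}
\newcommand{\Var}{\mathrm{Var}}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
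\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trc}{trc}
\DeclareMathOperator{\gh}{gh}
\DeclareMathOperator*{\colim}{colim}

\title{The Grothendieck--Lefschetz formula in the higher $K$-theory of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The zeta function of a variety over a finite field has two lifts to the $K$-theory spectrum of varieties, one built from points and one from \'etale cohomology. We prove that they are homotopic as maps to $\ell$-completed topological restriction homology, even with coefficients in the $\ell$-adic sphere. On $\pi_0$ this is Grothendieck's formula. As an application, we extend Zolotarev's lemma to polynomial automorphisms of affine space and to all homological degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

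Let $k$ be a field with $q$ elements and let $\ell$ be a prime not dividing $q$. The zeta function of a $k$-variety records the orbits of Frobenius on its geometric points, and Grothendieck's theorem computes it from compactly supported $\ell$-adic cohomology (\cite{Gro}). The theorem is an equality between two homomorphisms from $\KK_0(\Var_k)$ to the big Witt vectors $1+t\Zl[[t]]$.

Every term in this statement has since been lifted to spectra. The source is $\pi_0$ of a spectrum $\KK(\Var_k)$ assembled from the birational automorphism groups of all varieties (\cite{ZakA}, \cite{ZakB}, \cite{Cam}). The target is $\pi_0$ of topological restriction homology, and the characteristic polynomial lifts to a trace map $\trc$ from the $K$-theory of endomorphisms to $\TR$ (\cite{LM}, \cite{CLMPZ}). Campbell, Wolfson and Zakharevich lifted the cohomological side to a \emph{derived $\ell$-adic zeta function} (\cite{CWZ}), and Zakharevich lifted the side that counts points (\cite{ZakC}). The two lifts agree on $\pi_0$ (\cite[Cor.~1.2]{CWZ}). The remaining problem is whether the formula itself lifts. To our knowledge this was open in every positive degree.

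The trace formula has been refined in other directions: to noncommutative coefficients in \cite{Wit}, to the Grothendieck--Witt ring for smooth proper varieties in \cite{Hoy}, and to the categorical trace of Frobenius on $\overline{\mathbb{Q}}_\ell$-sheaves in \cite{GV} and \cite{GRV}. The first two results are equalities in a group. The last is the closest to ours, but its traces take values in a discrete vector space, so they see only $\pi_0$ of the connective spectrum $\KK(\Var_k)$.

We solve the problem with coefficients in the $\ell$-complete sphere $\Lambda=\Sph^\wedge_\ell$. Let $\zeta$ send a variety $Y$ to the spectrum $\Gamma_c(Y_{\bar k},\Lambda)$ with its Frobenius. Let
\[
Z:\KK(\Var_k)\to\prod_{d\geqslant1}\Sigma^\infty_+BC_d\simeq\TR(\Sph)
\]
be the map whose $d$-th component sends $Y$ to the free $C_d$-set of its geometric points of degree $d$.

\begin{theorem}[see Theorem~\ref{th:main}]
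\label{th:intro}
The following square of spectra commutes up to homotopy:
\[
\xymatrix{
\KK(\Var_k)\ar[r]^-{\zeta}\ar[d]_-{Z}&\KK(\End(\Perf(\Lambda)))\ar[d]^-{\trc}\\
\TR(\Sph)\ar[r]&\TR(\Lambda)^\wedge_\ell.}
\]
The same holds with $\Lambda$ replaced by $\Zl$ and $\zeta$ by the derived zeta function of \cite{CWZ}.
\end{theorem}

The lower arrow of the square is the $\ell$-completion of $\TR(\Sph)$, so $\zeta$ determines the $\ell$-completion of $Z$. Ordinary $\ell$-adic cohomology does not suffice for this, already on $\KK_1$ (Remark~\ref{rm:sharp}). The theorem makes no assertion at the characteristic of $k$.

In positive degrees the formula describes how groups of automorphisms permute rational points. Here is an example.

\begin{theorem}[see Theorem~\ref{th:zol}]
The groups $\Aut_k(\mathbb{A}^m)$ and $GL_m(k)$ have the same image in the mod $\ell$ homology of the symmetric group of $k^m$. If $q$ is odd, a polynomial automorphism permutes $k^m$ evenly if and only if its Jacobian determinant is a square in $k$.
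\end{theorem}

The difficulty in Theorem~\ref{th:intro} is that the usual proofs of the trace formula choose a fibration in curves or a compactification, and groups of birational maps preserve neither. Our proof has three ingredients:
\begin{enumerate}
\item A presentation of the $K$-theory of varieties as a colimit over compactifications (Lemma~\ref{lm:colim}). It is analogous to the description of scissors congruence $K$-theory by homotopy orbits in \cite{BGMMZ}.
\item The construction of the Lefschetz--Verdier pairing by sheaves on $X\times X$ (\cite[III]{SGA5}, \cite{GV}), which we put in functorial form in Section~\ref{sec:kernel}.
\item The fact that Frobenius contracts towards the boundary of any compactification. This is the basis of the proofs of Deligne's conjecture by Fujiwara and Varshavsky (\cite{Fuj}, \cite{Var}), and we take from \cite{Var} the use of Verdier's specialization.
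\end{enumerate}
The main new step is Proposition~\ref{prop:vanish}, which removes the contribution of the boundary for an arbitrary diagram of compactifications at once. We deduce the theorems from it in Section~\ref{sec:formula} and prove it in Section~\ref{sec:def}.

\section{Preliminaries}

\subsection{Notations and conventions}

\subsubsection{}
We fix an algebraic closure $\bar k$ and write $k_n\subset\bar k$ for the extension of degree $n$. Schemes are separated and, outside Section~\ref{sec:def}, of finite type over $k$ or $\bar k$. A \textbf{variety} is a reduced $k$-scheme. For a $k$-scheme $Y$ we put $\bar Y=Y_{\bar k}$ and write $F:\bar Y\to\bar Y$ for the $\bar k$-linear Frobenius.

\subsubsection{}
Categories are $\infty$-categories, $\Hom$ denotes a mapping spectrum, and coends over stable categories are enriched in spectra. In Sections~\ref{sec:kernel} and~\ref{sec:def}, colimits of spectra are $\ell$-completed. This does not affect maps to $\Lambda$.

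\subsubsection{}
If $G$ is a discrete group, a finite $G$-set determines a map $BG\to\Omega^\infty\Sph$ by the Barratt--Priddy--Quillen theorem. We call this map, and also its composite to $\Omega^\infty\Lambda$, the \textbf{class} of the $G$-set.

\subsection{\'Etale sheaves of spectra}

\subsubsection{}
For a $\bar k$-scheme $X$, let $D(X)$ be the category of $\ell$-complete hypercomplete \'etale sheaves of spectra on $X$, with unit $\one$. These categories carry the six operations, by the rigidity theorem of \cite{Bac}. We write $\omega_X$ for the dualizing object and put $\DD A=\underline{\Hom}(A,\omega_X)$. For $P\to X$, we denote by $\Gamma(P,A)$ the sections of the pullback of $A$ to $P$.

\begin{definition}
The category $D_c(X)$ of \textbf{constructible} objects is the thick subcategory generated by the objects $a_!\one$ for morphisms $a:Y\to X$. An object $A$ is \textbf{finite} if the homotopy sheaves of $A/\ell$ vanish in sufficiently low degrees and the \textbf{reduction} $A\otimes\Fl$ belongs to $D^b_c(X,\Fl)$.
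\end{definition}

\begin{lemma}
\label{lm:finite}
\begin{enumerate}
\item The operations $f^*,f_*,f_!,f^!,\otimes$ preserve colimits and finite objects, and are compatible with reduction.
\item A map of finite objects is an equivalence if its reduction is. The finite objects on $\Spec\bar k$ are the perfect $\Lambda$-modules.
\item If $A\in D_c(X)$, then $A$ and $\DD A$ are finite. For finite $L\in D(X)$, the canonical map $\DD A\boxtimes L\to\underline{\Hom}(p_1^*A,p_2^!L)$ on $X\times X$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Our schemes have finite $\ell$-cohomological dimension. Hence the operations preserve colimits and boundedness below modulo $\ell$. They therefore commute with tensoring by the spectrum $\Fl$, and on $\Fl$-modules they are the classical operations. These preserve $D^b_c$ by \cite[Th.~finitude]{SGA45}.

(2) Let $A$ be finite and nonzero. Then $A/\ell$ has a lowest nonzero homotopy sheaf $H$, which is killed by $\ell^2$. Thus $H/\ell$ is a nonzero homotopy sheaf of $(A/\ell)\otimes\Fl$, and the reduction of $A$ is nonzero. Over the point, the same argument builds a finite object from one copy of a shift of $\Lambda$ for each element of a basis of its mod $\ell$ homology.

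(3) We may take $A=a_!\one$ with $a:Y\to X$. Then $\DD A=a_*\omega_Y$, and the map is $a_*\omega_Y\boxtimes L\to(a\times\mathrm{id})_*p_2^!L$. Both sides are finite. Its reduction is the K\"unneth isomorphism of \cite[III \S3]{SGA5}.
\end{proof}

\subsection{Traces and topological restriction homology}

\subsubsection{}
\label{num:trn}
Let $\mc C$ be a small stable category with an exact endofunctor $\Phi$. We denote by $\End(\mc C;\Phi)$ the category of pairs $(A,u:\Phi A\to A)$, and put
\[
\THH(\mc C;\Phi)=\int^{A\in\mc C}\Hom(\Phi A,A).
\]
Both are functorial for exact functors $f$ equipped with a transformation $\Phi'f\to f\Phi$. We omit $\Phi$ when it is the identity.

Let $\Phi^{(n)}$ be the endofunctor of $\mc C^{\otimes n}$ given by $\Phi^{\otimes n}$ followed by a cyclic shift. The group $C_n$ of cyclic shifts acts on the pair $(\mc C^{\otimes n},\Phi^{(n)})$. By \cite[\S\S7--8]{CLMPZ}, which extends \cite{LM}, there are natural maps
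\begin{align}
\label{eq:trn}
\tr_n:\KK(\End(\mc C;\Phi))\to\THH(\mc C^{\otimes n};\Phi^{(n)})^{hC_n}.
\end{align}
On the space of objects, $\tr_n$ sends $(A,u)$ to the class of $(A^{\otimes n},u^{\otimes n})$. For $\Phi=\mathrm{id}$, these maps underlie the trace $\trc:\KK(\End(\mc C))\to\TR(\mc C)$.

\subsubsection{}
\label{num:ghost}
The tom Dieck splitting gives
\[
\Sph^{C_n}\simeq\bigoplus_{d\mid n}\Sigma^\infty_+BC_d,\qquad
\TR(\Sph)=\lim_n\Sph^{C_n}\simeq\prod_{d\geqslant1}\Sigma^\infty_+BC_d.
\]
The map $\Sph\to\THH(\Lambda)$ is an $\ell$-adic equivalence. Since $\TR$ is a limit of iterated extensions of homotopy orbits of $\THH$, we may identify $\TR(\Lambda)^\wedge_\ell$ with $\TR(\Sph)^\wedge_\ell$. Define the \textbf{ghost maps}
\[
\gh_n:\TR(\Sph)^\wedge_\ell\to(\Sph^{C_n})^\wedge_\ell\to\Lambda^{hC_n},
\]
where $C_n$ acts trivially on $\Lambda$. The map $\gh_n$ involves only the factors with $d\mid n$. On such a factor it is the class of the $C_d\times C_n$-set $C_d$.

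The composite $\gh_n\circ\trc$ is $\tr_n$ followed by the $C_n$-equivariant map
\[
\THH(\Perf(\Lambda)^{\otimes n};\mathrm{id}^{(n)})\to\THH(\Perf(\Lambda))\to\Lambda
\]
given by the tensor product and the usual trace.

\begin{lemma}
\label{lm:ghost}
A map of spectra $\alpha:E\to\TR(\Sph)^\wedge_\ell$ is null if $\gh_n\circ\alpha$ is null for every $n$.
\end{lemma}

\begin{proof}
Let $P$ be the Sylow $\ell$-subgroup of $C_n$. The Segal conjecture (\cite{Car}) says that $(\Sph^P)^\wedge_\ell\to\Lambda^{hP}$ is an equivalence. The composite
\[
(\Sigma^\infty_+BC_n)^\wedge_\ell\xrightarrow{\gh_n}\Lambda^{hC_n}\to\Lambda^{hP}\simeq(\Sph^P)^\wedge_\ell\to(\Sigma^\infty_+BP)^\wedge_\ell
\]
is the transfer, which is an equivalence. So $\gh_n$ has a left inverse on the $n$-th factor.

We show by induction that each component $\alpha_n$ is null. If $\alpha_d$ is null for $d<n$, then $\gh_n\circ\alpha_n\simeq\gh_n\circ\alpha\simeq0$, and the left inverse gives $\alpha_n\simeq0$.
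\end{proof}

\subsection{On the $K$-theory of varieties}

\subsubsection{}
\label{num:cats}
The constructions of $\KK(\Var_k)$ in \cite{ZakA} and \cite{Cam} agree by \cite{CZ}. We apply them also to the following categories:
\begin{itemize}
\item $\mc V_n$, the varieties with no $k_n$-point;
\item $\mc V_{[n]}$, the finite varieties whose points have degrees dividing $n$;
\item $\mc V(U)$, for a variety $U$, the maps of varieties $Y\to U$ which induce isomorphisms on all residue fields.
\end{itemize}
Each is defined by a condition on points, so it is closed under passing to subvarieties and gluing strata.

\subsubsection{}
\label{num:graded}
Let $\mc V$ be $\Var_k$ or one of these categories. Let $\mc F_d(\mc V)$ be the groupoid of generic points of its integral objects of dimension $d$, regarded as spectra of fields over the base. Dimension defines an exhaustive filtration of $\KK(\mc V)$ indexed by $d\geqslant0$. Sending a variety of dimension at most $d$ to its $d$-dimensional points induces an equivalence
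\begin{align}
\label{eq:graded}
\mathrm{gr}_d\,\KK(\mc V)\simeq\Sigma^\infty_+\mc F_d(\mc V).
\end{align}
For $\Var_k$ this is \cite[Thm.~A]{ZakB}. Its proof, by the localization and d\'evissage theorems of \cite{ZakA}, applies unchanged to the other categories.

Note that $\mc F_d(\mc V(U))$ is the discrete set of $d$-dimensional points of $U$. Comparing graded pieces, we also see that the inclusions induce an equivalence
\begin{align}
\label{eq:split}
\KK(\Var_k)\simeq\KK(\mc V_n)\oplus\KK(\mc V_{[n]})
\simeq\KK(\mc V_n)\oplus\bigoplus_{d\mid n}\Sigma^\infty_+B\Aut_k(k_d).
\end{align}

\subsubsection{}
\label{num:zeta}
The derived zeta function is constructed in \cite{CWZ} in two steps. One first equips varieties with compactifications, which does not change the $K$-theory. One then takes global sections of the constant sheaf extended by zero, which turns open--closed decompositions into cofiber sequences.

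We use this construction with coefficients in $\Lambda$ and over a proper variety $X$, replacing global sections by the direct image to $\bar X$. It gives maps
\begin{align}
\label{eq:zetaX}
\zeta_X:\KK(\Var_X)\to\KK(\End(D_c(\bar X);F^*)),\qquad(a:Y\to X)\mapsto\bar a_!\one,
\end{align}
natural in $X$ with respect to direct images. We put $\zeta=\zeta_{\Spec k}$. Extension of scalars along $\Lambda\to\Zl$ recovers the map of \cite{CWZ}.

\section{Kernels and the trace}
\label{sec:kernel}

\subsection{The trace of a diagram}

\subsubsection{}
\label{num:diagram}
Consider triples $(X,\varphi,\mc C)$, where $X$ is a proper $\bar k$-scheme, $\varphi$ is an endomorphism of $X$, and $\mc C\subset D_c(X)$ is a full stable subcategory preserved by $\varphi^*$. A morphism of triples is a map $f:X\to X'$ with $f\varphi=\varphi'f$ and $f_*\mc C\subset\mc C'$. The base change map $\varphi'^*f_*\to f_*\varphi^*$ makes $\THH(\mc C;\varphi^*)$ a functor of the triple.

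The triple $(\Spec\bar k,\mathrm{id},\Perf(\Lambda))$ is final. Hence any diagram $(X_j,\varphi_j,\mc C_j)$ indexed by a small category $\mc J$ has a \textbf{trace map}
\begin{align}
\label{eq:trace}
\colim_{j\in\mc J}\THH(\mc C_j;\varphi_j^*)\to\THH(\Perf(\Lambda))\to\Lambda.
\end{align}

\begin{definition}
A \textbf{kernel} on such a diagram is a family of objects $\mc G_j\in D(X_j\times X_j)$ with coherent transition maps $a_*\mc G_i\to\mc G_j$ for $a:i\to j$. Here $a_*$ is the direct image along $X_i\times X_i\to X_j\times X_j$. In other words, a kernel is a section of the cocartesian fibration defined by these direct images.
\end{definition}

For a kernel $\mc G$ we put $\Gamma(\mc G)=\colim_j\Gamma(X_j\times X_j,\mc G_j)$.

\subsection{Factorization of the trace}

We write $\delta$ for the diagonal and $\gamma=(\varphi,\mathrm{id}):X\to X\times X$ for the graph. The order of the two components of $\gamma$ will matter.

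\begin{proposition}
\label{prop:kernel}
For every diagram as in~\ref{num:diagram}, there are maps of kernels $\mc R\to\mc U\to\mc D$ such that:
\begin{enumerate}
\item $\mc R_j$ is supported on the graph and $\mc D_j$ on the diagonal;
\item $\mc U_j$ is a colimit of objects $M\boxtimes L$ with $M$ finite and $L\in\mc C_j$;
\item the map~\eqref{eq:trace} factors through $\Gamma(\mc R)\to\Gamma(\mc D)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct the kernels on the category of all triples. To keep track of functoriality, we describe each object by the functor it represents. For $\mc G\in D(X\times X)$ put $\mc G\star A=p_{2*}(\mc G\otimes p_1^*A)$. Since $X$ is proper, the objects $\DD A$, $\mc H(A,L)=\underline{\Hom}(p_1^*A,p_2^!L)$ and $\mc D=\delta_*\omega_X$ are characterized by
\begin{align}
\label{eq:rep}
\begin{split}
\Hom(M,\DD A)&\simeq\Hom(\Gamma(X,M\otimes A),\Lambda),\\
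\Hom(\mc G,\mc H(A,L))&\simeq\Hom(\mc G\star A,L),\\
\Hom(\mc G,\mc D)&\simeq\Hom(\Gamma(X,\delta^*\mc G),\Lambda).
\end{split}
\end{align}
For $f:X\to X'$ and $g=f\times f$, the counits $f^*f_*\to\mathrm{id}$ and $g^*g_*\to\mathrm{id}$ give maps
\begin{align}
\label{eq:pull}
\begin{split}
\Gamma(X',f_*M\otimes f_*A)&\to\Gamma(X,M\otimes A),\\
g_*\mc G\star f_*A&\to f_*(\mc G\star A),\\
\Gamma(X',\delta'^*g_*\mc G)&\to\Gamma(X,\delta^*\mc G).
\end{split}
\end{align}
Through~\eqref{eq:rep} they induce maps
\[
f_*\DD A\to\DD f_*A,\qquad g_*\mc H(A,L)\to\mc H(f_*A,f_*L),\qquad g_*\mc D\to\mc D'.
\]
All these maps are obtained from the symmetric monoidal functors $f^*$ by passing to adjoints. That operation is coherent in families and with parameters (\cite{HHLN}). Thus $\mc D$ is a kernel, and the equivalences~\eqref{eq:rep} are natural in $X$. The maps $f_*\DD A\to\DD f_*A$ and $f_*M\boxtimes f_*L\to g_*(M\boxtimes L)$ are equivalences, by the projection formula and proper base change.

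The canonical equivalences
\[
\Gamma(X,M\otimes A)\otimes L\simeq(M\boxtimes L)\star A,\qquad\delta^*(M\boxtimes A)\simeq M\otimes A
\]
are natural for the maps~\eqref{eq:pull}. The first gives a natural map $\DD A\boxtimes L\to\mc H(A,L)$, which is invertible for $A,L\in\mc C$ by Lemma~\ref{lm:finite}. The second gives a natural equivalence $\Hom(M,\DD A)\simeq\Hom(M\boxtimes A,\mc D)$.

Now define a kernel by
\[
\mc U=\int^{A\in\mc C}\DD A\boxtimes A.
\]
The transformation $\Hom(A,L)\to\Hom(\DD L,\DD A)\simeq\Hom(\DD L\boxtimes A,\mc D)$ is natural in $A$, $L$ and the triple, so it defines a map of kernels $\mc U\to\mc D$. Put $\mc R=\gamma_*\gamma^!\mc U$. This is the universal object supported on the graph and mapping to $\mc U$. Since $g$ carries the graph into the graph, $\mc R\to\mc U$ is a map of kernels. Properties (1) and (2) hold by construction.

We have $\gamma_*\one\star A=\varphi^*A$, and under~\eqref{eq:pull} the unit map $\gamma'_*\one\to g_*\gamma_*\one$ induces $\varphi'^*f_*A\to f_*\varphi^*A$. Hence the equivalence
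\[
\Hom(\varphi^*A,L)\simeq\Hom(\gamma_*\one,\DD A\boxtimes L)
\]
is natural in the triple. Taking coends gives natural maps
\[
\THH(\mc C;\varphi^*)\to\Hom(\gamma_*\one,\mc U)\simeq\Gamma(X\times X,\mc R)\to\Gamma(X\times X,\mc D).
\]
For the final triple, this composite is the usual trace $\Hom(A,A)\simeq A^\vee\otimes A\to\Lambda$. Naturality for the maps to the final triple gives (3).
\end{proof}

\section{The trace formula in higher $K$-theory}
\label{sec:formula}

\subsection{Contracting endomorphisms}

\begin{definition}
A \textbf{contracting triple} $(X,\mc E,\varphi)$ consists of a proper $\bar k$-scheme $X$, a finite set $\mc E$ of effective Cartier divisors on $X$, and an endomorphism $\varphi$ such that the subscheme $\varphi^{-1}(E)$ contains $2E$ for every $E\in\mc E$. Its \textbf{interior} $U$ is the complement of these divisors. A morphism of contracting triples is a map $f:X\to X'$ such that $f\varphi=\varphi'f$ and $f^{-1}(E')\in\mc E$ for every $E'\in\mc E'$.
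\end{definition}

\subsubsection{}
Let $\mc C\subset D_c(X)$ consist of the objects which vanish outside $U$. It is preserved by $\varphi^*$. A morphism carries $U$ into $U'$, so $f_*\mc C\subset\mc C'$ by proper base change. We are therefore in the setting of~\ref{num:diagram}.

\begin{proposition}
\label{prop:vanish}
Let $(X_j,\mc E_j,\varphi_j)_{j\in\mc J}$ be a diagram of contracting triples. Assume that $\varphi_j$ has no fixed point in $U_j(\bar k)$ for any $j$. Then the trace map
\[
\colim_{j\in\mc J}\THH(\mc C_j;\varphi_j^*)\to\Lambda
\]
is null-homotopic.
\end{proposition}

We postpone the proof to~\ref{sec:proof}. No condition is imposed on $\mc J$ or on the fixed points in the boundary.

\subsection{Compactifications and $K$-theory}

\subsubsection{}
Fix $n\geqslant1$. Let $\mc J_n$ be the following category. An object is a projective variety $X$ with a finite set $\mc E$ of effective Cartier divisors whose complement $U$ has no $k_n$-point. A morphism is a map $f:X\to X'$ such that $f^{-1}(E')\in\mc E$ for every $E'\in\mc E'$, and such that $U\to U'$ is an immersion.

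\begin{lemma}
\label{lm:colim}
The canonical map $\colim_{j\in\mc J_n}\KK(\mc V(U_j))\to\KK(\mc V_n)$ is an equivalence.
\end{lemma}

\begin{proof}
The map respects the filtrations by dimension. By~\eqref{eq:graded}, its $d$-th graded piece is $\Sigma^\infty_+$ applied to the functor
\[
\{(j,x)\mid x\text{ is a $d$-dimensional point of }U_j\}\to\mc F_d(\mc V_n).
\]
The target is a groupoid, so it suffices to show that the fibers are weakly contractible. The fiber over a field $\kappa$ is the category of pairs $(j,\xi)$, where $\xi:\Spec\kappa\to U_j$ identifies $\kappa$ with a residue field. We show that it is cofiltered.

It is nonempty. Indeed, take an integral projective model of $\kappa$. Its $k_n$-points form a finite closed subset which misses the generic point. Blow up this subset and let $\mc E$ consist of the exceptional divisor.

Let $(j_1,\xi_1)$ and $(j_2,\xi_2)$ be two objects, and let $X_0$ be the reduced closure of $(\xi_1,\xi_2)$ in $X_{j_1}\times X_{j_2}$. Each projection from $X_0$ is birational onto its image. So there is a dense open $U\subset X_0$ on which they restrict to immersions into $U_{j_1}$ and $U_{j_2}$. Let $X$ be the blow-up of $X_0$ along the reduced complement of $U$. Let $\mc E$ consist of the exceptional divisor and the inverse images of the members of $\mc E_{j_1}$ and $\mc E_{j_2}$. These are Cartier divisors, because $X$ is integral and they miss $U$, and their complement is exactly $U$. We obtain an object mapping to both given objects.

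Finally, two parallel morphisms out of $(j,\xi)$ agree on the reduced closure of $\xi$, because their target is separated. They are equalized by the preceding construction applied to two copies of $(j,\xi)$.
\end{proof}

\subsection{Comparison of the derived zeta functions}

\subsubsection{}
For a $k$-scheme $X$, define an endomorphism of $\bar X^n$ by
\[
F^{(n)}(x_1,\dots,x_n)=(Fx_n,Fx_1,\dots,Fx_{n-1}).
\]
It commutes with cyclic shifts, and $x\mapsto(x,Fx,\dots,F^{n-1}x)$ identifies $X(k_n)$ with its set of fixed points. We take as generator of $C_n$ the shift which corresponds to Frobenius under this identification. This fixes the $C_d$-actions in the definition of $Z$.

\begin{theorem}
\label{th:main}
The maps $\trc\circ\zeta$ and $Z$ from $\KK(\Var_k)$ to $\TR(\Lambda)^\wedge_\ell\simeq\TR(\Sph)^\wedge_\ell$ are homotopic. Consequently, the corresponding maps to $\TR(\Zl)^\wedge_\ell$ are homotopic.
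\end{theorem}

\begin{proof}
The second claim follows from the first by naturality of $\trc$. By Lemma~\ref{lm:ghost}, it suffices to fix $n$ and compare the composites with $\gh_n$. We treat the summands of~\eqref{eq:split} separately.

Let $d\mid n$ and let $T$ be the set of geometric points of $\Spec k_d$. By~\ref{num:trn} and~\ref{num:ghost}, the restriction of $\gh_n\circ\trc\circ\zeta$ to $B\Aut_k(k_d)$ is the $\Aut_k(k_d)\times C_n$-equivariant trace of $F^{(n)}$ on $\Lambda^{T^n}$. The functor from spans of finite sets to $\Lambda$-modules is symmetric monoidal, and in spans the trace of a map is its set of fixed points. So this trace is the class of $T$, with $C_n$ acting through Frobenius. By~\ref{num:ghost}, the restriction of $\gh_n\circ Z$ is the same class.

On $\KK(\mc V_n)$ the map $\gh_n\circ Z$ is null, since these varieties have no points of degree dividing $n$. It remains to prove that $\gh_n\circ\trc\circ\zeta$ is null there. For $j=(X,\mc E)$ in $\mc J_n$, put
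\[
\mc E^{(n)}=\{p_1^*\bar E+\dots+p_n^*\bar E\mid E\in\mc E\}.
\]
Pullback by $F^{(n)}$ multiplies each of these divisors by $q\geqslant2$. Thus $(\bar X^n,\mc E^{(n)},F^{(n)})$ is a contracting triple. Its interior $\bar U^n$ contains no fixed point, since $U(k_n)$ is empty. With the cyclic shifts, these triples form a diagram indexed by $\mc J_n\times BC_n$.

Let $\mc C_j\subset D_c(\bar X)$ and $\mc C_j^{(n)}\subset D_c(\bar X^n)$ be the categories of objects vanishing outside $\bar U$ and $\bar U^n$. A map from homotopy $C_n$-orbits to $\Lambda$ is the same as an equivariant map to $\Lambda$. Proposition~\ref{prop:vanish} therefore says that
\begin{align}
\label{eq:null}
\colim_{j\in\mc J_n}\THH(\mc C_j^{(n)};F^{(n)*})\to\Lambda
\end{align}
is null as a map of spectra with $C_n$-action.

The external product $\mc C_j^{\otimes n}\to\mc C_j^{(n)}$ is $C_n$-equivariant and intertwines $(F^*)^{(n)}$ with $F^{(n)*}$. It commutes with proper direct images. Combining it with~\eqref{eq:zetaX} and~\eqref{eq:trn}, we obtain maps
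\[
\KK(\mc V(U_j))\to\KK(\End(\mc C_j;F^*))\to\THH(\mc C_j^{(n)};F^{(n)*})^{hC_n}.
\]
They are natural in $j$ and compatible with the direct image to the point. By Lemma~\ref{lm:colim} and~\ref{num:ghost}, the restriction of $\gh_n\circ\trc\circ\zeta$ to $\KK(\mc V_n)$ is thus a composite
\[
\KK(\mc V_n)\to\Bigl(\colim_{j\in\mc J_n}\THH(\mc C_j^{(n)};F^{(n)*})\Bigr)^{hC_n}\to\Lambda^{hC_n}.
\]
The second arrow is induced by~\eqref{eq:null}, so it is null.
\end{proof}

\subsection{Permutations of rational points}

\begin{corollary}
\label{cor:group}
Let a discrete group $G$ act on a variety $Y$. The class $BG\to\Omega^\infty\Lambda$ of the $G$-set $Y(k)$ is the $G$-equivariant trace of Frobenius on $\Gamma_c(\bar Y,\Lambda)$.
\end{corollary}

\begin{proof}
Restrict Theorem~\ref{th:main} along the map $BG\to\Omega^\infty\KK(\Var_k)$ given by $Y$, and apply $\gh_1$.
\end{proof}

\subsubsection{}
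Let $G=\Aut_k(\mathbb{A}^m)$ and let $\rho:G\to\Sigma_N$ be its action on $k^m$, where $N=q^m$. Let $G_0$ be the stabilizer of the origin and let $\lambda:G_0\to GL_m(k)\subset G_0$ be the linear part.

\begin{theorem}
\label{th:zol}
\begin{enumerate}
\item The homomorphisms $\rho$ and $\rho\circ\lambda$ induce the same map $H_*(G_0,\Fl)\to H_*(\Sigma_N,\Fl)$.
\item The groups $G$ and $GL_m(k)$ have the same image in $H_*(\Sigma_N,\Fl)$.
\item If $q$ is odd, the sign of $\rho(g)$ is the quadratic character of the Jacobian determinant of $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The formula $g(x,t)=(t^{-1}g(tx),t)$ defines an action of $G_0$ on $\mathbb{A}^m\times\mathbb{A}^1$ over $\mathbb{A}^1$. It is the given action at $t=1$ and the action through $\lambda$ at $t=0$. Let $h$ be the projection to $\mathbb{A}^1$, taken over $\bar k$. The object $h_!\one$ is constant, so by Lemma~\ref{lm:finite} the two restriction maps
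\[
(h_!\one)_0\leftarrow\Gamma(\mathbb{A}^1_{\bar k},h_!\one)\to(h_!\one)_1
\]
are equivalences. They respect the commuting actions of $G_0$ and Frobenius. By Corollary~\ref{cor:group}, the two actions of $G_0$ on $k^m$ have the same class in $\Omega^\infty\Lambda$.

The map $B\Sigma_N\to\Omega^\infty\Sph$ is injective on mod $\ell$ homology, by \cite{Nak} and the Barratt--Priddy--Quillen theorem. Passing to $\Omega^\infty\Lambda$ does not change the mod $\ell$ homology of a component. This proves (1).

(2) The index of $G_0$ in $G$ is $q^m$, which is prime to $\ell$. So $H_*(G_0,\Fl)\to H_*(G,\Fl)$ is surjective, and we apply (1).

(3) Translations have odd order and Jacobian determinant $1$, so we may assume that $g\in G_0$. By (1) in degree $1$ with $\ell=2$, we may replace $g$ by $\lambda(g)$. For linear maps the claim is the classical lemma of Frobenius and Zolotarev.
\end{proof}

\begin{remark}
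\label{rm:sharp}
(1) The map $Z$ cannot be recovered from the derived zeta function with coefficients in $\Zl$. Let $x_1,x_2,x_3\in\KK_1(\Var_k)$ be the classes of the swap of two copies of $\Spec k$, the involution of $\Spec k_2$, and the swap of two copies of $\Spec k_2$. Write $\langle a\rangle$ for the class of the automorphism $-1$ of the module $\Zl$ with Frobenius $a$. Filtering the permutation modules shows that $x_1,x_2,x_3$ map to $\langle1\rangle$, $\langle-1\rangle$ and $\langle1\rangle+\langle-1\rangle$. So $x_1+x_2-x_3$ maps to zero. Its permutation of rational points is odd, however. For odd $q$ and $\ell=2$, Theorem~\ref{th:main} shows that $\zeta$ detects this class.

(2) The condition $\ell\nmid q$ is needed in Theorem~\ref{th:zol}(2). The group $GL_1(\mathbb{F}_2)$ is trivial, while $x\mapsto x+1$ is an odd permutation of $\mathbb{F}_2$.
\end{remark}

\section{Specialization and deformation of the diagonal}
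\label{sec:def}

It remains to prove Proposition~\ref{prop:vanish}. We construct a functorial scheme over $X\times X$ in which the graph of $\varphi$ over the interior is closed and disjoint from the diagonal. We then show that the boundary of this scheme contributes no cohomology.

\subsection{A consequence of Verdier's specialization}

\subsubsection{}
\label{num:verdier}
We use three known results on \'etale cohomology with coefficients in $\Fl$.
\begin{enumerate}
\item (\cite[\S\S6, 8]{Ver}, see also \cite[\S3.1]{Var}) Let $Y$ be a closed subscheme of a $\bar k$-scheme $X$ of finite type, and let $L\in D^b_c(X,\Fl)$. The nearby cycles of $L$ in the deformation to the normal cone form a monodromic complex $\mathrm{sp}(L)$ on that cone. Its direct image to $Y$ is its restriction to the zero section, and this restriction is $L_{|Y}$.
\item (\cite[\S4]{HS}) For schemes of finite presentation over a valuation ring with algebraically closed fraction field, the direct image of a constructible complex from the generic fiber commutes with faithfully flat extension of such valuation rings.
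\item (\cite[\S\S3--5]{BM}) \'Etale cohomology with torsion coefficients is a finitary arc-sheaf. In particular it satisfies excision for Milnor squares. A map of finitary arc-sheaves with values in uniformly bounded below complexes is an equivalence if it is so on valuation rings of rank at most one with algebraically closed fraction field.
\end{enumerate}

\subsubsection{}
Let $R\supset\bar k$ be a valuation ring of rank one, with algebraically closed fraction field $C$, valuation $v$ and maximal ideal $\mathfrak m$. Let $X$ be of finite type over $\bar k$. Given ideals $I_1,\dots,I_r\subset\mc O_X$ with $r\geqslant1$ and nonzero elements $t_1,\dots,t_r\in\mathfrak m$, put
\[
B=\mc O_{X_R}[I_1/t_1,\dots,I_r/t_r]\subset\mc O_{X_R}\otimes_RC.
\]
Let $b:\Spec B\to X_R$ and $u:X_C\to X_R$ be the canonical maps. The generic fiber of $\Spec B$ is $X_C$.

\begin{lemma}
\label{lm:tube}
Let $L\in D^b_c(X,\Fl)$ vanish on the zero locus of $I_1+\dots+I_r$. Then restriction to the generic fiber gives an equivalence $b_*L\to u_*L$, where $L$ also denotes its pullbacks.
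\end{lemma}

\begin{proof}
The special fiber of $\Spec B$ lies over this zero locus. So on $\Spec B$ the complex $L$ is the extension by zero from the generic fiber.

Assume first that $r=1$. Then $\Spec B$ is the base change of the deformation to the normal cone of $Y=V(I_1)$ along $t_1:\Spec R\to\mathbb{A}^1$. By~\ref{num:verdier}(2), the cone of $b_*L\to u_*L$ is the direct image of $\mathrm{sp}(L)$, with scalars extended to $R/\mathfrak m$. It vanishes by~\ref{num:verdier}(1).

Assume next that the $v(t_i)$ are rational multiples of each other. Choose $t\in\mathfrak m$ and positive integers $a_i$ with $a_iv(t_i)=v(t)$, and put $I=\sum I_i^{a_i}$. Then $B$ is finite over $\mc O_{X_R}[I/t]$ and has the same generic fiber. Finite direct image commutes with extension by zero, so we are reduced to the first case.

In general, the value group is divisible. We can therefore choose $t_{i,s}\in\mathfrak m$, for $s\geqslant1$, whose valuations lie in $\mathbb{Q}\,v(t_1)$ and increase strictly to $v(t_i)$. The algebras
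\[
B_s=\mc O_{X_R}[I_1/t_{1,s},\dots,I_r/t_{r,s}]
\]
form an increasing sequence, and the lemma holds for each of them. By continuity, its conclusion holds for their union $B_\infty$.

We have $B_\infty=\mc O_{X_R}+\mathfrak mB$. Indeed, $I_i/t_{i,s}\subset\mathfrak mB$. Conversely, for $c\in\mathfrak m$ and any exponents $e_i$, we have $c\prod(I_i/t_i)^{e_i}\subset B_s$ as soon as $\sum e_iv(t_i/t_{i,s})\leqslant v(c)$. Since $\mathfrak m^2=\mathfrak m$, it follows that $\mathfrak mB_\infty=\mathfrak mB$. Thus $B_\infty\to B$ forms a Milnor square with the special fibers, and it still does after \'etale base change on $X_R$. As $L$ vanishes on the special fibers, excision shows that its direct images from $\Spec B_\infty$ and $\Spec B$ agree.
\end{proof}

\subsection{Separating the graph from the diagonal}

\subsubsection{}
\label{num:W}
Let $(X,\mc E,\varphi)$ be a contracting triple with interior $U$, and let $s_E$ be the canonical section of $\mc O(E)$. Define a scheme $W$ as follows. A point of $W$ with values in a scheme $T$ is a pair $(x,y)\in X(T)\times X(T)$ together with homomorphisms
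\[
w_E:x^*\mc O(E)\to y^*\mc O(E),\qquad w_E(x^*s_E)=y^*s_E\qquad(E\in\mc E).
\]
This is a one-sided variant of the logarithmic modifications of $X\times X$ used in \cite{Pin} and \cite{KS}.

The projection $\pi:W\to X\times X$ is affine and of finite type. It is an isomorphism over $V=U\times X$, so we also regard $V$ as an open subscheme of $W$. Taking $w_E=\mathrm{id}$ lifts the diagonal to a map $\tilde\delta:X\to W$. The schemes $W$ and $V$ and the maps $\pi$ and $\tilde\delta$ are functorial for morphisms of contracting triples.

\begin{lemma}
\label{lm:closed}
The subset $\gamma(X)\cap V$ is closed in $W$.
\end{lemma}

\begin{proof}
By the contracting condition, $\varphi^*s_E=h_Es_E^2$ for a section $h_E$ of $\varphi^*\mc O(E)\otimes\mc O(-2E)$. On the closed subscheme $\pi^{-1}(\gamma(X))$ we have $x=\varphi(y)$, and the equations of $W$ become
\[
w_Eh_E(y)s_E(y)^2=s_E(y).
\]
Consider the closed subscheme on which $w_Eh_E(y)s_E(y)=1$ for all $E$. There $h_E(y)$ and $s_E(y)$ are invertible, so $\varphi(y)\in U$. Conversely, if $\varphi(y)\in U$, then each $s_E(y)$ is invertible and can be cancelled. This closed subscheme is therefore $\gamma(X)\cap V$.
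\end{proof}

\begin{definition}
An open subset of $W$ is \textbf{saturated} if it is the inverse image of a constructible subset of $X\times X$.
\end{definition}

\begin{proposition}
\label{prop:acyclic}
Let $M,L\in D(X)$ be finite, with $L$ vanishing outside $U$. For every saturated open subset $O\subset W$, the restriction map
\[
\Gamma(O,M\boxtimes L)\to\Gamma(O\cap V,M\boxtimes L)
\]
is an equivalence.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:finite}, it suffices to prove the corresponding statement for constructible sheaves of $\Fl$-vector spaces $M$ and $L$. Put $\mc G=M\boxtimes L$ and let $u:V\to X\times X$ be the inclusion. We first show that
\begin{align}
\label{eq:local}
\pi_*\pi^*\mc G\to u_*u^*\mc G
\end{align}
is an equivalence.

The sheaf $M$ has a right resolution by sheaves $g_*\Fl$ with $g:S\to X$ finite, so we may assume that it is of this form. Write $W_S$ and $V_S$ for the base changes in the first variable. Let $Q\to X\times X$ be \'etale and quasi-compact. On sections over $Q$, the map~\eqref{eq:local} becomes
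\begin{align}
\label{eq:arc}
\Gamma(Q\times_{X\times X}W_S,L)\to\Gamma(Q\times_{X\times X}V_S,L),
\end{align}
where $L$ is pulled back from the second variable. We prove that~\eqref{eq:arc} is an equivalence for every quasi-compact and quasi-separated $X$-scheme $S$. Both sides are finitary arc-sheaves in $S$. By~\ref{num:verdier}(3) we may take $S=\Spec R$, where $R$ is a valuation ring of rank at most one with algebraically closed fraction field.

Trivialize the line bundles $\mc O(E)$ on $S$, so that each $s_E$ becomes an element $t_E\in R$. Then $W_S$ is defined over $X_R$ by the equations $t_Ew_E=s_E(y)$. There are three cases.
\begin{itemize}
\item Some $t_E$ is zero. Then $V_S$ is empty and $L$ vanishes on $W_S$, so both sides of~\eqref{eq:arc} are zero.
\item Every $t_E$ is a unit. Then $V_S=W_S$.
\item Otherwise $R$ has rank one, $V_S$ is the generic fiber of $W_S$, and $L$ vanishes on the special fiber. We may then replace $W_S$ by the schematic closure of its generic fiber. This closure is the scheme $\Spec B$ of Lemma~\ref{lm:tube}, formed with the ideals of those $E$ for which $t_E$ is not a unit. That lemma shows that~\eqref{eq:arc} is an equivalence.
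\end{itemize}
So~\eqref{eq:local} is an equivalence.

Let $\mc N$ be the fiber of the map from $\pi^*\mc G$ to the direct image on $W$ of its restriction to $V$. We have shown that $\pi_*\mc N=0$, and we must show that $\Gamma(O,\mc N)=0$. For an immersion $\iota:T\to X\times X$, with base change $\iota':\pi^{-1}(T)\to W$, we have
\[
\Gamma(\pi^{-1}(T),\iota'^!\mc N)\simeq\Gamma(T,\iota^!\pi_*\mc N)=0.
\]
Choose a finite filtration of $X\times X$ by closed subsets such that $O$ is a union of inverse images of strata. It gives a finite filtration of $\Gamma(O,\mc N)$ whose graded pieces are of the form just considered. Hence $\Gamma(O,\mc N)=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:vanish}}
\label{sec:proof}

\subsubsection{}
For $j\in\mc J$ and $\mc A\in D(X_j\times X_j)$, define four spectra
\begin{align*}
\Gamma^{\mathrm{all}}_j(\mc A)&=\Gamma(X_j\times X_j,\mc A),&
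\Gamma^{W}_j(\mc A)&=\colim_O\Gamma(O,\mc A),\\
\Gamma^{\delta}_j(\mc A)&=\Gamma(X_j,\delta^*\mc A),&
\Gamma^{V}_j(\mc A)&=\colim_O\Gamma(O\cap V_j,\mc A).
\end{align*}
The colimits are filtered, and run over the saturated open subsets $O\subset W_j$ containing $\tilde\delta(X_j)$. All four functors preserve colimits, and there are restriction maps
\begin{align}
\label{eq:restr}
\Gamma_j^{\mathrm{all}}\to\Gamma_j^W,\qquad\Gamma_j^W\to\Gamma_j^V,\qquad\Gamma_j^W\to\Gamma_j^\delta.
\end{align}
They have the following properties.
\begin{enumerate}
\item If $\mc A$ is supported on the graph, then $\Gamma_j^V(\mc A)=0$. Indeed, the complement of $\gamma(X_j)\cap V_j$ in $W_j$ is saturated, and it is open by Lemma~\ref{lm:closed}. It contains $\tilde\delta(X_j)$ because $\varphi_j$ has no fixed point in $U_j$.
\item If $\mc A$ is a colimit of objects $M\boxtimes L$ with $M$ finite and $L\in\mc C_j$, then $\Gamma_j^W(\mc A)\to\Gamma_j^V(\mc A)$ is an equivalence, by Proposition~\ref{prop:acyclic}.
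\item If $\mc A$ is supported on the diagonal, then $\Gamma_j^{\mathrm{all}}(\mc A)\to\Gamma_j^\delta(\mc A)$ is an equivalence.
\end{enumerate}

\subsubsection{}
We now let $j$ vary. For $c:j'\to j$, the inverse image in $W_{j'}$ of a saturated open neighborhood of the diagonal of $W_j$ is again such a neighborhood. Consequently a map $\mc A\to c_*\mc A'$ induces, by pullback of sections, maps $\Gamma_j^?(\mc A)\to\Gamma_{j'}^?(\mc A')$ for each of the four symbols. These maps are functorial and compatible with~\eqref{eq:restr}.

Let $\mc T$ be the twisted arrow category of $\mc J$. Its objects are the arrows $a:i\to j$. A morphism from $a$ to $a':i'\to j'$ is a factorization $a=c\,a'\,b$ with $b:i\to i'$ and $c:j'\to j$. For a kernel $\mc G$, such a morphism gives a map
\[
a_*\mc G_i=c_*a'_*b_*\mc G_i\to c_*(a'_*\mc G_{i'}).
\]
We may therefore define
\[
\Gamma^?(\mc G)=\colim_{(a:i\to j)\in\mc T}\Gamma_j^?(a_*\mc G_i).
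\]
The source functor $\mc T\to\mc J$ is cofinal, so $\Gamma^{\mathrm{all}}(\mc G)\simeq\Gamma(\mc G)$.

\subsubsection{}
Apply this to the kernels $\mc R\to\mc U\to\mc D$ of Proposition~\ref{prop:kernel}. For $a:i\to j$, the object $a_*\mc R_i$ is supported on the graph and $a_*\mc D_i$ on the diagonal. The object $a_*\mc U_i$ is a colimit of objects $M\boxtimes L$ with $M$ finite and $L\in\mc C_j$. Taking colimits in the three properties above gives a commutative diagram
\[
\xymatrix{
\Gamma(\mc R)\ar[r]\ar[d]&\Gamma^W(\mc R)\ar[r]\ar[d]&\Gamma^V(\mc R)\simeq0\ar[d]\\
\Gamma(\mc U)\ar[r]\ar[d]&\Gamma^W(\mc U)\ar[r]^-{\sim}\ar[d]&\Gamma^V(\mc U)\\
\Gamma(\mc D)\ar[r]^-{\sim}&\Gamma^\delta(\mc D).&}
\]
The first two rows show that $\Gamma(\mc R)\to\Gamma^W(\mc U)$ is null. The last row then shows that $\Gamma(\mc R)\to\Gamma(\mc D)$ is null. By Proposition~\ref{prop:kernel}(3), the trace map factors through this map, so it is null as well. \qed

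\end{document}
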